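\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathsf W}
\newcommand{\K}{\mathsf K}
\newcommand{\A}{\mathsf A}
\newcommand{\B}{\mathsf B}
\newcommand{\G}{\mathsf G}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\disc}{disc}
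\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\ar}{ar}

\title{Almost All Graphs Can Be Reconstructed from Their Eigenspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that almost every unweighted graph on $N$ vertices is determined by the eigenspaces of its adjacency matrix $\W$. With probability tending to one in the model $G(N,1/2)$, the only symmetric matrices with zero diagonal that commute with $\W$ are its multiples. It is enough to prescribe $N-1$ of the diagonal zeros, and this number is optimal.

Identifiability was known for generic edge weights. For unweighted graphs it had been observed numerically, both in network inference and in the study of quantum walks, where it says that the average mixing matrix has rank $N-1$. It implies that almost every graph can be recovered exactly from an accurate enough estimate of $f(\W)$, whatever the unknown injective function $f$.

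The proof counts commuting matrices modulo powers of two. Its main ingredient is an exponential sum estimate for polynomials of arbitrary degree in a random adjacency matrix.
\end{abstract}

\section{Presentation}

In many network models, the graph is seen only through an operator that commutes with its adjacency matrix $\W$. Examples include the covariance of a stationary graph signal and the transition operator of an autoregressive process sampled at random times \citep{DER,SMMR}. Such an operator has the form $\K=f(\W)$ with $f$ unknown, so it carries the eigenspaces of $\W$ and hides the eigenvalues. The first question is whether the eigenspaces, together with the absence of self-loops, single out the graph.

\citet{DER} answered this question for \emph{generic weights}. They showed that, above the threshold $\log N/N$ in the Erd\H os--R\'enyi model, almost every weighting of the edges is identifiable. This does not tell whether the weighting with all edges equal to one is among the exceptions, and it can be. For $N\ge4$, the complete graph is identifiable with generic weights but not with unit weights. Yet unit weights are the standard test case for reconstruction methods.

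The unweighted problem has appeared in several forms. Let $\mathsf U$ be an orthogonal matrix of eigenvectors of $\W$, and let $\mathsf U\circ\mathsf U$ be its entrywise square. \citet[Proposition~1]{SMMR} proved that their reconstruction program has a single feasible point when $\mathsf U\circ\mathsf U$ has rank $N-1$, and they examined this condition on simulated Erd\H os--R\'enyi graphs. \citet{CGGZ} reported numerical evidence that the average mixing matrix of \citet{Godsil} has rank $N-1$ for most graphs with simple spectrum, which is the same condition. \citet{VMJ} studied pairs of graphs that share their eigenvectors.

In this paper we prove that the condition holds for almost all graphs. Section~\ref{sec:model} states the result, and Section~\ref{sec:est} gives its consequence for support estimation. Section~\ref{sec:count} deduces it from a count of solutions modulo powers of two. Limitations are discussed in Section~\ref{sec:disc}, and the appendices prove the counting estimates.

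We know of no earlier proof that even a positive proportion of unweighted graphs is identifiable. The closest results say that almost all graphs have simple spectrum \citep{TV}, are controllable \citep{OT}, and are determined by their generalized spectrum \citep{Xiang}. Our argument borrows several ideas. The special behavior of walk counts modulo two is central to the work of \citet{Wang}, and the prime two is also analyzed by \citet{Xiang}. The character computation of Section~\ref{sec:small} follows the method of \citet{Wood}. We use the fact that the $0/1$ lift of a bit has low degree modulo powers of two, as for the nonclassical polynomials of \citet{TZ}. We also use the analytic rank of \citet{GW}, and the construction of \citet{Behrend} in the manner of \citet{RS}; see \citet{VC} for related constructions of diagonal subtensors. Apart from textbook facts, the only result quoted without proof is the stability of analytic rank under field extensions, due to \citet{CY}.

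\section{Model and Identifiability}\label{sec:model}

\subsection{The Model}

Let $\W\in\{0,1\}^{N\times N}$ be the adjacency matrix of $G(N,1/2)$, that is, of a graph chosen uniformly among all simple graphs on $\{1,\dots,N\}$. We use the following notion from \citet{DER}.

\begin{definition}[$F$-identifiability]
Let $F$ be a set of positions at which $\W$ vanishes. The matrix $\W$ is \emph{$F$-identifiable} if every real symmetric matrix that commutes with $\W$ and vanishes on $F$ is a multiple of $\W$. It is \emph{diagonally identifiable} if this holds when $F$ is the diagonal.
\end{definition}

\subsection{Identifiability}

Our main result is the following. Its proof is given in Section~\ref{sec:proof}.

\begin{theorem}\label{t:main}
Let $F^-=\{(i,i):1\le i\le N-1\}$. The probability that $\W$ is $F^-$-identifiable tends to $1$ as $N\to\infty$. In particular, almost all graphs are diagonally identifiable.
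\end{theorem}

\begin{remark}\label{r:dim}
The symmetric matrices that commute with $\W$ form a space of dimension at least $N$, with equality exactly when the spectrum is simple. Hence no graph is $F$-identifiable for a set of fewer than $N-1$ positions, as noted by \citet{DER}. Theorem~\ref{t:main} shows that almost all graphs attain this bound. The same count shows that an $F^-$-identifiable matrix has simple spectrum.
\end{remark}

\begin{corollary}
With probability tending to one, the following statements hold.
\begin{enumerate}
\item The matrix $\mathsf U\circ\mathsf U$ and the average mixing matrix have rank $N-1$.
\item The matrix of closed walk counts $\big((\W^k)_{ii}\big)_{1\le i\le N,\,0\le k<N}$ has rank $N-1$.
\item The characteristic polynomials of the $N$ vertex-deleted subgraphs span a space of dimension $N-1$.
\item No other graph on the same vertices, except the empty one, is diagonalized by $\mathsf U$.
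\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\W$ is nonzero and $F^-$-identifiable, with distinct eigenvalues $\lambda_1,\dots,\lambda_N$. The diagonal of $\mathsf U\diag(\mu)\mathsf U^\top$ is $(\mathsf U\circ\mathsf U)\mu$. Thus the kernel of $\mathsf U\circ\mathsf U$ is a line, and the last statement holds. The average mixing matrix equals $(\mathsf U\circ\mathsf U)(\mathsf U\circ\mathsf U)^\top$. Finally, $(\W^k)_{ii}=\sum_j\mathsf U_{ij}^2\lambda_j^k$, and deleting vertex $i$ gives the characteristic polynomial $\sum_j\mathsf U_{ij}^2\prod_{l\ne j}(x-\lambda_l)$.
\end{proof}

\section{Estimating the Support}\label{sec:est}

Identifiability is an assumption in the consistency theorems of \citet{DER}. Theorem~\ref{t:main} verifies it for almost all graphs. For unweighted graphs, their commutator criterion then needs no tuning parameter.

Let $\K=f(\W)$, where $f$ is one-to-one on the spectrum of $\W$, and let $\widehat\K$ be an estimate of $\K$. Write $\|\cdot\|$ for the Frobenius norm and $\mathcal H$ for the set of symmetric matrices with zero diagonal and norm one. Define
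\[
\widehat\A\in\arg\min_{\A\in\mathcal H}\|\A\widehat\K-\widehat\K\A\|,\qquad
\gamma=\min\big\{\|\A\K-\K\A\|:\A\in\mathcal H,\ \tr(\A\W)=0\big\}.
\]
Computing $\widehat\A$ amounts to finding a least singular vector.

\begin{proposition}
Let $N\ge3$ and let $\W\neq0$ be diagonally identifiable. Then $\gamma>0$. If $\|\widehat\K-\K\|\le\gamma/(20N)$, the edges of the graph are exactly the pairs $(i,j)$ with $|\widehat\A_{ij}|>1/(2N)$.
\end{proposition}

\begin{proof}
The matrices $\K$ and $\W$ have the same commutant, so $\gamma>0$. Put $\varepsilon=\|\widehat\K-\K\|$. Comparison with $\W/\|\W\|$ gives $\|\widehat\A\widehat\K-\widehat\K\widehat\A\|\le2\varepsilon$, hence $\|\widehat\A\K-\K\widehat\A\|\le4\varepsilon$. Write $\widehat\A=a\W/\|\W\|+\A'$ with $\tr(\A'\W)=0$. Then $\|\A'\|\le4\varepsilon/\gamma\le1/(5N)$ and $|a|/\|\W\|\ge0.9/N$.
\end{proof}

\section{Counting Solutions Modulo Powers of Two}\label{sec:count}

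Theorem~\ref{t:main} asserts that a determinant of degree about $N^2/2$ in the entries of $\W$ is nonzero. Every row of this determinant depends on every edge, so the rows cannot be exposed one at a time. We argue arithmetically instead. If $\W$ is not identifiable, a second integer matrix commutes with it and vanishes on $F^-$. This creates too many solutions modulo $2^m$, and we rule them out by a first moment bound.

\subsection{Reduction Modulo Two}

A bar denotes reduction modulo $2$, and $\Z_2$ is the ring of $2$-adic integers. On $\F^N$ we use the dot product $\langle\cdot,\cdot\rangle$, the standard basis $(\ee_i)$ and the all-ones vector $\one$. Note that $\langle y,y\rangle=\langle y,\one\rangle$. A subspace is \emph{isotropic} if it is orthogonal to itself. A vector is \emph{balanced} if its weight lies in $[N/20,19N/20]$. For large $N$, at most $2^{0.29N}$ vectors are unbalanced. We write $\chi(\theta)=\exp(2\pi\mathrm i\theta)$.

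The proof uses four integer constants $D\ge1300$, $R$, $s$ and $m\ge3$, chosen in this order. The number $N$ is large in terms of them, and all asymptotic estimates are uniform in the remaining data.

The matrix $\bar\W$ is uniform among \emph{alternating} matrices, that is, symmetric matrices over $\F$ with zero diagonal. Let $\psi\in\F[x]$ be the monic polynomial of least degree with $\psi(\bar\W)\one=0$. Set
\[
\mathcal R=\F[x]/(\psi),\qquad \iota:\mathcal R\to\F^N,\qquad\iota(p)=p(\bar\W)\one .
\]
Let $\varphi$ be the product, with multiplicity, of the irreducible factors of $\psi$ of degree greater than $D$. Put $\ell=\deg\varphi$ and $r=N-2\ell$. An irreducible polynomial is \emph{medium} if its degree lies in $[N^{2/3},N^{3/4}]$. We work under the hypothesis
\begin{equation}\label{H}\tag{$\mathbf H_\psi$}
2\deg\psi\ge N-D+2,\quad r\le R,\quad\varphi\text{ is squarefree and has at least $6m$ medium factors.}
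\end{equation}

\begin{lemma}\label{l:reg}
For every $\varepsilon>0$ there are $D$ and $R$ such that, for every $m$ and all large $N$, \eqref{H} holds with probability at least $1-\varepsilon$.
\end{lemma}

Let $\mathcal L\subseteq\mathcal R$ be the ideal generated by $\psi/\varphi$, and let $L=\iota(\mathcal L)$. The space $L$ has dimension $\ell$, and we shall see that it is isotropic. Choose $\sigma\in\Z[x]$, depending only on $\psi$, $D$ and $N$, such that $\bar\sigma\equiv1\pmod{\varphi^2}$ and $f^N$ divides $\bar\sigma$ for every irreducible $f$ of degree at most $D$.

\begin{lemma}\label{l:dec}
Under \eqref{H}, there is a symmetric idempotent $P\in\Z_2^{N\times N}$ of rank $2\ell$ with $P\equiv\sigma(\W)^{2^j}\pmod{2^j}$ for all $j\ge1$. Put $\Pi=I-P$.
\begin{enumerate}
\item[(a)] For $g_0,g_1\in\F[x]$, the diagonal of $(g_0^2+xg_1^2)(\bar\W)\bar P$ is $g_0(\bar\W)\bar P\one$. These vectors fill $L$, and such a vector vanishes exactly when $\varphi$ divides $g_0$.
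\item[(b)] Every matrix over $\Z_2$ that commutes with $\W$ is uniquely of the form $h(\W)P+\beta$, with $h\in\Z_2[x]$, $\deg h<2\ell$ and $\beta=\Pi\beta\Pi$.
\end{enumerate}
\end{lemma}

Thus $\W$ splits into a large cyclic block and a block of bounded size $r$. Let the columns of $V\in\Z_2^{N\times r}$ be a basis of $\im\Pi$, and define $\alpha$ by $\W V=V\alpha$. The matrix $V^\top V$ is invertible over $\Z_2$, and $\Pi=V(V^\top V)^{-1}V^\top$. For a quadratic form $Q$ on $\F^r$, let $Q(\bar V)\in\F^N$ list the values of $Q$ at the rows of $\bar V$. Let $\mathcal B_j$ be the group of symmetric matrices $\beta$ over $\Z/2^j$ that satisfy $\Pi\beta=\beta$ and commute with $\W\Pi$. Consider the following events.
\begin{itemize}
\item[$\mathcal E_1$:] Every vector of $L^\perp$ other than $0$ and $\one$ is balanced.
\item[$\mathcal E_2$:] No quadratic form $Q$ with nonzero polar form satisfies $Q(\bar V)\in L+\F\ee_N$.
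\item[$\mathcal G_j$:] $|\mathcal B_i|\le2^{ir+s}$ for all $1\le i\le j$.
\end{itemize}

\begin{lemma}\label{l:good}
Fix $\varepsilon>0$, $D$ and $R$. There is $s$ such that, for every $m$ and all large $N$, the probability that \eqref{H} holds and $\mathcal E_1\cap\mathcal E_2\cap\mathcal G_m$ fails is at most $\varepsilon$.
\end{lemma}

These three lemmas are proved in Appendix~\ref{a:two}.

\subsection{The Number of Solutions}

Call a polynomial $h$ \emph{generic} if the divided difference
\[
\bar h[\lambda_1,\dots,\lambda_k]=\sum_i\frac{\bar h(\lambda_i)}{\prod_{j\ne i}(\lambda_i-\lambda_j)}
\]
is nonzero whenever $1\le k\le2m$ and the $\lambda_i$ are roots of $k$ distinct medium factors of $\varphi$. This depends only on $\bar h$ modulo $\varphi$. The polynomials $0$ and $x$ are not generic.

For $2\le j\le m$, consider the pairs $(h,\beta)$ with $h\in(\Z/2^j)[x]$, $\deg h<2\ell$ and $\beta\in\mathcal B_j$ that satisfy
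\begin{equation}\label{e:sys}
\big(h(\W)P+\beta\big)_{ii}\equiv0\pmod{2^j}\qquad(1\le i\le N-1).
\end{equation}
On $\mathcal E_1\cap\mathcal G_j$, let $Z_j$ be the number of such pairs with $h$ generic. Outside this event, put $Z_j=0$. In the next three propositions we condition on a value of $\psi$ that satisfies \eqref{H}.

\begin{proposition}[Solutions modulo four]\label{p:four}
There is a constant $C_R$, depending only on $R$, such that $\E[Z_2\mid\psi]\le C_R2^\ell$. Moreover, the following holds on $\mathcal E_1\cap\mathcal E_2$, outside an event of conditional probability $o(1)$. If a symmetric integer matrix $\B=h(\W)P+\beta$ commutes with $\W$, vanishes on $F^-$ and satisfies $\bar\B\notin\{0,\bar\W\}$, then $h$ is generic.
\end{proposition}

\begin{proposition}[Lifting]\label{p:lift}
If $2\le j<k\le\min\{m,3(j-1)\}$, then
\[
\E[Z_k\mid\psi]\le2^{k-j+s}\,\E[Z_j\mid\psi]+o(1).
\]
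\end{proposition}

Lifting rests on the following estimate, which is the core of the paper. It beats any union bound of size $2^{O(N)}$, and it puts no restriction on the degree of $h$.

\begin{proposition}[Exponential sums]\label{p:exp}
Let $3\le k\le m$ and $1\le b\le3(k-2)$. Let $h\in\Z[x]$ be generic, and let $C$ be an integer diagonal matrix whose diagonal is balanced modulo $2$. Let $\Lambda$ be a linear form with integer coefficients in the entries of $\W$. Then, for a constant $c_m>0$,
\[
\E\bigg[\,\bigg|\,\E\Big[\chi\Big(\frac{\tr(C\,h(\W))}{2^k}+\frac{\Lambda(\W)}{2^b}\Big)\,\Big|\,\psi,\iota\Big]\bigg|\ \bigg|\ \psi\bigg]\le2^{-c_mN^{6/5}} .
\]
\end{proposition}

The idea is to perturb $\bar\W$ by alternating matrices with columns in $L$. These perturbations preserve the law of $\bar\W$, and the product of any two of them is zero. As a result, $h(\W)$ modulo $2^k$ becomes a polynomial in the perturbation whose degree depends only on $k$. We compute its leading form and show that this form has large rank. Proposition~\ref{p:four} is proved in Appendix~\ref{a:four}, and Propositions~\ref{p:lift} and~\ref{p:exp} in Appendix~\ref{a:lift}.

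\subsection{Proof of Theorem~\ref{t:main}}\label{sec:proof}

Fix $\varepsilon>0$. Take $D,R$ from Lemma~\ref{l:reg} and $s$ from Lemma~\ref{l:good}. Define $j_0=2$ and $j_{i+1}=3(j_i-1)$, so that $j_i\ge2^i$. Let $m=j_t$, where $t\ge1$ is chosen below. Under \eqref{H}, Proposition~\ref{p:four} and $t$ applications of Proposition~\ref{p:lift} give
\begin{equation}\label{e:upper}
\E[Z_m\mid\psi]\le C_R\,2^{\ell+m+st}+o(1).
\end{equation}

Suppose that \eqref{H}, $\mathcal E_1\cap\mathcal E_2\cap\mathcal G_m$ and the last assertion of Proposition~\ref{p:four} hold, and that $\W$ is not $F^-$-identifiable. The symmetric matrices that commute with $\W$ and vanish on $F^-$ form a space of dimension at least two, defined over $\mathbb Q$. Its integer points form a saturated lattice. This lattice therefore contains a matrix $\B$ with $\bar\B\notin\{0,\bar\W\}$, and the polynomial attached to $\B$ is generic. Consider the matrices
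\[
a\W+b\B+2^{m-1}\,\W g(\W)^2P ,
\]
where $0\le a,b<2^{m-1}$, $a$ is even, $b$ is odd, and $g$ has degree less than $\ell$ and coefficients in $\{0,1\}$. They are distinct modulo $2^m$, and their polynomials agree modulo $2$ with that of $\B$. By Lemma~\ref{l:dec}(a), they all solve \eqref{e:sys} with $j=m$. Hence $Z_m\ge2^{\ell+2m-4}$.

By \eqref{e:upper} and Markov's inequality,
\[
\PP\{\W\text{ is not $F^-$-identifiable}\}\le2\varepsilon+C_R\,2^{st+4-m}+o(1).
\]
Since $m\ge2^t$, the middle term is less than $\varepsilon$ for a suitable $t$. \qed

\section{Discussion}\label{sec:disc}

For almost every graph, the absence of self-loops is enough to recover the eigenvalues, up to scale, from the eigenvectors. Neither sparsity nor generic weights are needed.

The proof has three limitations. First, it uses the exact uniformity of $\bar\W$, so it does not cover $G(N,p)$ for $p\ne1/2$. Second, it gives no explicit rate of convergence. Third, it shows that the constant $\gamma$ of Section~\ref{sec:est} is positive, but it gives no polynomial lower bound. Such a bound, for well separated values of $f$, would yield reconstruction from polynomially many samples. It would require control of the second smallest singular value of $\mathsf U\circ\mathsf U$, which a $2$-adic argument does not see.

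\appendix

\section{The Graph Modulo Two}\label{a:two}

\subsection{The Law of $(\psi,\iota)$}

Put $v_k=\bar\W^k\one$.

\begin{lemma}\label{l:kry}
\begin{enumerate}
\item[(a)] $\langle v_k,v_l\rangle=0$ whenever $k+l\ge1$. In particular, $\iota(x\mathcal R)$ is orthogonal to $\iota(\mathcal R)$.
\item[(b)] $\PP\{2\deg\psi\le N-a\}\le2^{1-a}$ for $a\ge0$. Given its degree, $\psi$ is a uniform monic polynomial if $N$ is even, and $x$ times a uniform monic polynomial if $N$ is odd.
\item[(c)] Fix $\psi$, and let $p_1,\dots,p_t\in x\mathcal R$ be such that $1,p_1,\dots,p_t$ are linearly independent. Given $\iota(p_1),\dots,\iota(p_{t-1})$, the vector $\iota(p_t)$ is uniform on $Y^\perp\setminus Y$, where $Y=\spn(\one,\iota(p_1),\dots,\iota(p_{t-1}))$.
\item[(d)] Given $(\psi,\iota)$, the law of $\bar\W$ is invariant under the addition of any alternating matrix that vanishes on $\iota(\mathcal R)$. Such an addition does not change $(\psi,\iota)$.
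\end{enumerate}
\end{lemma}

Under \eqref{H} we have $\mathcal L\subseteq x\mathcal R$, since $x$ is invertible modulo $\varphi$. So $L$ is isotropic, and (c) applies to elements of $\mathcal L$.

\begin{proof}
We have $\langle\one,v_{2k+1}\rangle=v_k^\top\bar\W v_k=0$ and $\langle\one,v_{2k}\rangle=\langle v_k,v_k\rangle=\langle\one,v_k\rangle$. Induction gives (a).

Suppose that $v_0,\dots,v_k$ are known and independent, and complete them to a basis. In this basis, the entries of the form $\bar\W$ above the diagonal are independent fair bits, and only the first $k$ rows have been revealed. By (a), $v_{k+1}$ is then uniform on $\spn(v_0,\dots,v_k)^\perp$, a space of dimension $N-k-1$. So the process stops at degree $n$ with probability at most $2^{2n-N}$, which gives the bound in (b).

Moreover, all admissible pairs $(\psi,\iota)$ of a given degree are equally likely. Admissible means that $\iota$ is linear and injective, that $\iota(1)=\one$, and that one more condition holds. For even $N$, the space $\iota(\mathcal R)$ is isotropic. For odd $N$, $x$ divides $\psi$ and $\iota(x\mathcal R)$ is isotropic. To count the admissible $\iota$, take any basis $1,p_1,p_2,\dots$ of $\mathcal R$, with $p_i\in x\mathcal R$ if $N$ is odd. The vector $\iota(p_t)$ may be chosen freely in $Y^\perp\setminus Y$, and the size of this set depends only on $t$ and $N$. This proves (b) and (c).

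Finally, given $(\psi,\iota)$, the matrix $\bar\W$ is uniform among the alternating matrices with $\bar\W\iota(p)=\iota(xp)$ for all $p$. This gives (d).
\end{proof}

\subsection{Proof of Lemma~\ref{l:reg}}

The first condition in \eqref{H} fails with probability at most $2^{2-D}$. Condition on a degree that satisfies it, and use Lemma~\ref{l:kry}(b). A monic polynomial of degree $d\le n$ divides a uniform monic polynomial of degree $n$ with probability $2^{-d}$. The number of irreducibles of degree $d$ is at most $2^d/d$, and is asymptotic to this value.

Hence a repeated factor of degree greater than $D$ occurs with probability at most $2^{-D}$. The expected degree of $\psi/\varphi$ is at most $2D+1$, so Markov's inequality bounds $r=N-2\deg\psi+2\deg(\psi/\varphi)$. The events that the various medium polynomials divide $\psi$ are pairwise independent, and their probabilities sum to $(1/12+o(1))\log N$. By Chebyshev's inequality, at least $6m$ of them occur with probability $1-o(1)$. \qed

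\subsection{Proof of Lemma~\ref{l:dec}}

The space $\iota(x\mathcal R)$ is invariant and isotropic, and the characteristic polynomial of $\bar\W$ on it is $\psi$ or $\psi/x$. The same polynomial occurs on the dual space $\F^N/\iota(x\mathcal R)^\perp$. The remaining factor has degree at most $N-2\deg\psi+2\le D$. So the characteristic polynomial of $\bar\W$ is $\varphi^2$ times irreducibles of degree at most $D$.

It follows that $\bar\sigma(\bar\W)$ is an idempotent of rank $2\ell$. Repeated squaring gives $\sigma(\W)^{2^{j+1}}\equiv\sigma(\W)^{2^j}\pmod{2^{j+1}}$, and we let $P$ be the $2$-adic limit.

For a symmetric matrix $M$ over $\F$, we have $\diag(M^2)=M\one$ and $\diag(M\bar\W M)=0$. Apply this to $M=g_0(\bar\W)\bar P$ and to $M=g_1(\bar\W)\bar P$. Since $\bar P\one=\iota(\bar\sigma)$ and $\bar\sigma$ generates $\mathcal L$, we obtain (a).

Suppose that $\varphi^2/f$ annihilates $\im\bar P$ for some irreducible factor $f$ of $\varphi$. Write $f=f_0^2+xf_1^2$. By (a), $\varphi$ divides $(\varphi/f)f_0$. This forces $f_0=0$, so $x$ divides $f$, a contradiction. Thus $\bar\W$ has a cyclic vector in $\im\bar P$. Any lift $y\in\im P$ of this vector gives a basis $y,\W y,\dots,\W^{2\ell-1}y$ of $\im P$. A matrix that commutes with $\W$ also commutes with $P$, and its action on $\im P$ is determined by the image of $y$. This proves (b). \qed

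\subsection{Proof of Lemma~\ref{l:good}}\label{sec:small}

\paragraph{The event $\mathcal E_1$.}
Fix $c\notin\{0,\one\}$. Take $t=\lfloor N/3\rfloor$ elements $p_i\in\mathcal L$ that are independent together with $1$, and reveal their images in turn. By Lemma~\ref{l:kry}(c), $c$ lies in the final span with probability at most $2^{t+3-N}$. As long as $c$ is outside the current span, $\iota(p_i)$ is orthogonal to $c$ with probability at most $\frac12(1-2^{2i-N})^{-1}$. Thus $\PP\{c\in L^\perp\mid\psi\}=O(2^{-N/3})$. A union bound over the unbalanced vectors shows that $\mathcal E_1$ fails with probability $o(1)$.

\paragraph{The event $\mathcal E_2$.}
For the rest of the proof we do not condition on $\psi$. We treat each $1\le r\le R$ separately, the case $r=0$ being trivial. Call a matrix $\bar V\in\F^{N\times r}$ \emph{spread} if every vector of $\F^r$ occurs in at least $2^{-r-1}N$ rows. This property depends only on the column space, and all but a fraction $o(1)$ of the matrices have it.

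For a fixed $\bar V$ of rank $r$ and a fixed $\bar\alpha$, we have $\PP\{\bar\W\bar V=\bar V\bar\alpha\}\le2^{-rN+r(r+1)/2}$. The sum of these probabilities over all pairs $(\bar V,\bar\alpha)$ is $O(1)$, and the sum over pairs with $\bar V$ not spread is $o(1)$. So we may assume that the actual matrix $\bar V$ is spread.

Fix a spread $\bar V$, a matrix $\bar\alpha$, a form $Q$ with nonzero polar form, and $w\in Q(\bar V)+\F\ee_N$. As $Q$ is not affine, $w$ and $\one$ are independent modulo $\im\bar V$. Condition on $\bar\W\bar V=\bar V\bar\alpha$ and reveal $v_1,v_2,\dots$. While $w,v_0,\dots,v_k$ are independent modulo $\im\bar V$, the vector $v_{k+1}$ is uniform on a coset of $\spn(\im\bar V,v_0,\dots,v_k)^\perp$. So $\langle w,v_{k+1}\rangle$ is a fair bit, and independence persists with probability at least $1-2^{2(r+k+2)-N}$.

For every fixed $t$, the vector $w$ is therefore orthogonal to $v_1,\dots,v_t$ with probability at most $2^{-t}+o(1)$. Every vector of $L$ is orthogonal to all the $v_k$. Summing over $(\bar V,\bar\alpha)$ and the boundedly many $w$, and then letting $t\to\infty$, shows that $\mathcal E_2$ fails with probability $o(1)$.

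\paragraph{The event $\mathcal G_m$.}
Let $\disc\alpha$ be the discriminant of the characteristic polynomial of $\alpha$. The map $X\mapsto\alpha X-X\alpha$ on $\Z_2^{r\times r}$ has principal minors of order $r^2-r$ that sum to $\pm\disc\alpha$. If $\disc\alpha\not\equiv0\pmod{2^s}$, its Smith form shows that its kernel modulo $2^i$ has at most $2^{ir+s}$ elements. The group $\mathcal B_i$ embeds in this kernel. It therefore suffices to bound the probability that $\disc\alpha\equiv0\pmod{2^s}$.

We first claim that, for fixed $N\times r$ matrices $V,Y$ over $\Z/2^s$ with $\bar V$ spread,
\begin{equation}\label{e:wood}
\PP\{\W V\equiv Y\}\le2^{r+1}\,2^{-srN+sr(r-1)/2}.
\end{equation}
Let $y_i$ be the rows of $V$. For a matrix $\Xi$ over $\Z/2^s$ with rows $\xi_i$, call a pair $i\ne k$ \emph{active} if $\xi_i\cdot y_k+\xi_k\cdot y_i\ne0$. Let $\nu(\Xi)$ be the number of active pairs. Fourier inversion bounds the probability by $2^{-srN}\sum_\Xi\theta^{\nu(\Xi)}$, where $\theta=\cos(\pi/2^s)<1$.

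Choose $K=\lfloor2^{-r-1}N\rfloor$ disjoint sets $I_a$ of $r$ rows, with each $V_{I_a}$ invertible. If $k\notin I_a$ forms no active pair with $I_a$, then $\xi_k=\Omega y_k$, where $\Omega=-V_{I_a}^{-1}\Xi_{I_a}$. Choose $a$ so as to minimize the number $t$ of indices $k\notin I_a$ that do form such a pair. Then $\nu(\Xi)\ge Kt/2$, and at most $K2^{sr^2}(N2^{sr})^t$ matrices $\Xi$ have a given value of $t$. Hence those with $t\ge1$ contribute $o(1)$ to the sum. So do those with $t=0$ and $\nu(\Xi)\ge K/4$.

For each remaining $\Xi$, two further sets $I_b,I_{b'}$ meet no active pair. The pairs between $I_b$ and $I_{b'}$ give $\Omega+\Omega^\top=0$. The pairs between $I_a$ and $I_b$ then give $\xi_i=\Omega y_i$ for $i\in I_a$ as well. There are $2^{r+sr(r-1)/2}$ such matrices $\Omega$, and \eqref{e:wood} follows.

Now let $\Gamma\in\mathrm{GL}_r(\Z_2)$ be symmetric. The polynomial $S\mapsto\disc(\Gamma^{-1}S)$ on symmetric matrices is nonzero, as one sees by diagonalizing the form $\Gamma$ over $\mathbb Q_2$. So the Haar measure of the set of $S$ over $\Z_2$ where it vanishes modulo $2^s$ decreases to $0$ as $s\to\infty$. This measure is locally constant in $\Gamma$, and $\Gamma$ ranges over a compact set. By Dini's theorem, its supremum $\varepsilon_s$ over $\Gamma$ tends to $0$.

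Consider the pairs $(V,\alpha)$ modulo $2^s$ such that $\bar V$ is spread, $\Gamma=V^\top V$ is invertible, $\Gamma\alpha$ is symmetric and $\disc\alpha\equiv0$. There are at most $\varepsilon_s2^{srN+sr(r+1)/2}$ of them. By \eqref{e:wood}, the expected number that satisfy $\W V\equiv V\alpha$ is at most $2^{r+1}\varepsilon_s2^{sr^2}$. If the actual block is of this kind, changes of basis produce $|\mathrm{GL}_r(\Z/2^s)|\ge2^{sr^2}/4$ such pairs. This happens with probability at most $2^{r+3}\varepsilon_s$. Summing over $r\le R$ and taking $s$ large completes the proof. \qed

\section{Solutions Modulo Four}\label{a:four}

Throughout this appendix we condition on $\psi$ satisfying \eqref{H}. Let $q(y)=\sum_{i<k}\bar\W_{ik}y_iy_k$. For $g\in\F[x]$ of degree less than $\ell$, put
\[
\delta(g)=\big(q(g(\bar\W)\bar P\ee_i)\big)_{1\le i\le N},\qquad
\mathcal S=\{Q(\bar V):Q\text{ a quadratic form on }\F^r\}+\F\ee_N .
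\]
The space $\mathcal S$ depends only on $\im\bar V$, and $|\mathcal S|\le2^{r(r+1)/2+1}$.

\subsection{A Bound for One Polynomial}

\begin{lemma}\label{l:oneg}
If $g\notin\{0,1\}$, then $\PP\{\delta(g)\in L+\mathcal S\mid\psi\}\le3\cdot2^{r(r+1)/2+1-\ell}$.
\end{lemma}

\begin{proof}
Put $h=xg^2$. In the first step we identify $\mathcal L$ with $L$ through $\iota$. We write $\tau(a,b,c)=\sum_ia_ib_ic_i$ and $y\wedge y'=yy'^\top+y'y^\top$.

\emph{Step 1: a linear perturbation.}
Let $X$ lie in the span of the matrices $w\wedge w'$ with $w,w'\in L$. Put $\Delta=\bar\W X+X\bar\W$. For $X=w\wedge w'$ we have $\Delta=xw\wedge w'+w\wedge xw'$. So, given $\iota$, the matrix $\Delta$ depends only on $X$, and Lemma~\ref{l:kry}(d) applies to it.

The matrix $O=I+X$ is an involution that fixes $L^\perp\supseteq\im\bar V$ pointwise, and $\bar\W+\Delta=O\bar\W O$. Therefore the perturbation leaves $L$ and $\mathcal S$ unchanged. It replaces $M=g(\bar\W)\bar P$ by $M+\dot M$, where $\dot M=MX+XM$ has its columns in $L$ and vanishes on $L$. It replaces $q$ by $q+q_\Delta$, where $q_\Delta(y)=\sum_{i<k}\Delta_{ik}y_iy_k$.

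Let $c\in L$. The form $q+q_\Delta$ is additive on $L$, so $\sum_ic_i(q+q_\Delta)(\dot M\ee_i)=(q+q_\Delta)(\dot Mc)=0$. Also $\Delta\dot M=0$. Hence $\langle c,\delta(g)\rangle$ changes by
\[
\tr\big(\diag(c)M\bar\W\dot M\big)+\sum_ic_i\,q_\Delta(M\ee_i),
\]
which is linear in $X$. For $y,y'\in L$ we have
\begin{align*}
\tr\big(\diag(c)M\bar\W(y\wedge y')\big)&=\tau(c,xgy,y')+\tau(c,y,xgy'),\\
\sum_ic_i\,q_{y\wedge y'}(M\ee_i)&=\tau(c,gy,gy')+\tau(gc,y,y').
\end{align*}
For $X=w\wedge w'$ we have $\dot M=gw\wedge w'+w\wedge gw'$. After cancellation, the change equals
\begin{equation}\label{e:lin}
\tau(c,hw,w')+\tau(c,w,hw')+\tau(gc,xw,w')+\tau(gc,w,xw').
\end{equation}

Let $\mathcal T$ be the space of $c\in\mathcal L$ for which \eqref{e:lin} vanishes for all $w,w'\in\mathcal L$. It depends only on $\iota$ and $g$. For uniform $X$, the functional $\langle\cdot,\delta(g)\rangle$ on $L$ is uniform on a set of size $2^\ell/|\mathcal T|$. The vectors of $L+\mathcal S$ induce at most $|\mathcal S|$ functionals on $L$. So it suffices to show that $\E[\,|\mathcal T|\mid\psi]\le3$.

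\emph{Step 2: test vectors.}
Fix $c\in\mathcal L$. The map $g\mapsto xg^2$ is a bijection modulo $\varphi$, so $h\not\equiv0,x\pmod\varphi$. There are two cases.
\begin{itemize}
\item If $1,x,h$ are independent modulo $\varphi$, put $\mathcal M=\{1,x,h\}$, $\mu=h$ and $c^*=c$.
\item Otherwise $h\equiv1$ or $h\equiv1+x$. Put $\mathcal M=\{1,x\}$ and $\mu=x$, and let $c^*$ be $gc$ or $(g+1)c$ respectively. Then \eqref{e:lin} equals $\tau(c^*,xw,w')+\tau(c^*,w,xw')$.
\end{itemize}
In both cases $c\mapsto c^*$ is a bijection of $\mathcal L$. We discard the at most two elements $c$ with $c^*\in\{0,1\}$. For each other $c$ we show that $\PP\{c\in\mathcal T\mid\psi\}=O(2^{-0.7N})$. This is enough, since $\ell\le N/2$.

A nonzero combination of the elements of $\mathcal M$ acts on $\mathcal L$ with rank greater than $D\ge1300$. We can therefore choose $w_1,\dots,w_{400}\in\mathcal L$ so that the vectors $\rho w_a$, for $\rho\in\mathcal M$ and $a\le400$, are independent modulo $\spn(1,c,gc)$. Indeed, at each step a uniform choice fails with probability at most $7\cdot2^{1200-D}$.

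Take linear forms $\xi_a$ on $\mathcal R$ with $\xi_a(\mu w_a)=1$ that vanish on $1,c,gc$ and on all the other vectors $\rho w_b$. Take a subspace $\mathcal Y\subseteq\mathcal L$ of dimension $t=\lfloor N/400\rfloor$ such that every $\xi_a$ vanishes on $\mathcal Y+x\mathcal Y+h\mathcal Y$. Let $\mathcal X$ be spanned by this last space, by $1,c,gc$, and by the $\rho w_a$ with $\rho\ne\mu$. Then $\dim\mathcal X\le N/100$, and the $\mu w_a$ are independent modulo $\mathcal X$.

Put $\mathbf c=\iota(c^*)$. Once $\iota$ is known on $\mathcal X$, the condition $c\in\mathcal T$ prescribes the inner products of each $\iota(\mu w_a)$ with all vectors of $\mathbf c\circ\iota(\mathcal Y)$.

\emph{Step 3: exposure.}
We use Lemma~\ref{l:kry}(c) repeatedly. The vector $\mathbf c$ is unbalanced with probability $O(2^{-0.7N})$. Fix a balanced value, and let $J$ be its support or the complement of its support.

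Take $50$ elements of $\mathcal X$ that are independent modulo $\spn(1,c^*)$. Their images all vanish on $J$ with probability at most $(2^{54-N/20})^{50}$, and there are at most $2^{N/2}$ choices of these elements. So, outside an event of probability $O(2^{-2N})$, the vectors of $\iota(\mathcal X)$ that vanish on $J$ form a space of dimension at most $51$, for both choices of $J$.

In that case $\mathbf c\circ\iota(\mathcal Y)$ has dimension at least $t-51$, and it meets $\iota(\mathcal X)$ in dimension at most $51$. Now reveal the vectors $\iota(\mu w_a)$ in turn. Each must satisfy at least $t-502$ linear conditions that are independent modulo the span already revealed. This has probability at most $2^{503-t}$. All $400$ vectors succeed with probability $O(2^{-N})$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:four}}

Assume $\mathcal E_1$, and let $(h,\beta)$ solve \eqref{e:sys} with $j=2$, where $h$ need not be generic. Write $\beta=V\beta_0V^\top$ with $\beta_0$ symmetric. Modulo $2$, the diagonal of $h(\W)P$ lies in $L$, and the diagonal of $\beta$ is $\bar V\diag(\bar\beta_0)$. Their sum lies in $L^\perp$ and has weight at most one, so it is zero. As $L\cap\im\bar V=0$, both terms vanish.

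Thus $\beta_0$ has even diagonal. By Lemma~\ref{l:dec}(a), we also have $\bar h=xg^2$ with $\deg g<\ell$. Write $h=x\tilde g^2+2h'$, where $\tilde g$ is the $0/1$ lift of $g$. Let $Q(y)=\frac12y^\top\beta_0y\bmod2$, a quadratic form with polar form $\bar\beta_0$. Dividing \eqref{e:sys} by two gives
\begin{equation}\label{e:half}
\delta(g)+\diag\big(\bar h'(\bar\W)\bar P\big)+Q(\bar V)\in\F\ee_N .
\end{equation}
In particular, $\delta(g)\in L+\mathcal S$.

If $h$ is generic, then $g\notin\{0,1\}$. There are at most $4^{r^2}$ choices of $\beta$. Given $g$ and $\beta$, Lemma~\ref{l:dec}(a) shows that at most $2^{\ell+1}$ polynomials $\bar h'$ satisfy \eqref{e:half}. Summing Lemma~\ref{l:oneg} over the fewer than $2^\ell$ choices of $g$ gives $\E[Z_2\mid\psi]\le C_R2^\ell$.

Next, let $\bar h$ be uniform modulo $\varphi$. Its values at roots of distinct factors are independent, so each divided difference in the definition of genericity vanishes with probability at most $2^{-N^{2/3}}$. There are $N^{O(m)}$ of them. Hence only $o(2^\ell)$ polynomials $g$ have $xg^2$ not generic. By Lemma~\ref{l:oneg}, with probability $1-o(1)$ none of these, apart from $0$ and $1$, satisfies $\delta(g)\in L+\mathcal S$.

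It remains to exclude $g\in\{0,1\}$ for the matrix $\B$ of the statement. Replacing $\B$ by $\B-\W$ if necessary, we may suppose that $g=0$. Then $\bar\beta=\bar\B\ne0$, so $Q$ has nonzero polar form. But \eqref{e:half} gives $Q(\bar V)\in L+\F\ee_N$, which contradicts $\mathcal E_2$. \qed

\section{Lifting the Solutions}\label{a:lift}

Again we condition on $\psi$ satisfying \eqref{H}.

\subsection{Proof of Proposition~\ref{p:lift} from Proposition~\ref{p:exp}}

On $\mathcal E_1\cap\mathcal G_k$, Fourier inversion gives
\[
Z_k=2^{-k(N-1)}\sum_C\ \sum_{h,\beta}\chi\Big(\frac{\tr\big(C(h(\W)P+\beta)\big)}{2^k}\Big).
\]
Here $C$ ranges over the diagonal matrices modulo $2^k$ with $C_{NN}=0$, $h$ over the generic polynomials modulo $2^k$ of degree less than $2\ell$, and $\beta$ over $\mathcal B_k$.

The terms with $C\equiv0\pmod{2^{k-j}}$ sum to $2^{-(k-j)(N-1)}$ times the number of pairs that solve \eqref{e:sys} modulo $2^j$. The kernel of the reduction map $\mathcal B_k\to\mathcal B_j$ is isomorphic to $\mathcal B_{k-j}$. So these terms contribute at most
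\[
2^{-(k-j)(N-1)}\cdot2^{2\ell(k-j)}\cdot2^{(k-j)r+s}\,Z_j=2^{k-j+s}Z_j .
\]

Every other $C$ equals $2^{k-k'}C'$, with $j<k'\le k$ and $c=\diag\bar C'\ne0$. Replacing $h$ by $h+2^{k'-1}h'$ preserves genericity. It multiplies the character by $(-1)^{\langle c,\diag(\bar h'(\bar\W)\bar P)\rangle}$. By Lemma~\ref{l:dec}(a), the sum over $h$ vanishes unless $c\in L^\perp$. Since $c_N=0$ and $\mathcal E_1$ holds, we may keep only the terms with $c$ balanced.

The group $\mathcal B_k$ and the event $\mathcal G_k$ depend only on the pair $(\Pi,\W\Pi)$ modulo $2^k$. This pair takes at most $2^{kr(N+r)}$ values. Fix one of them, attained by a graph $\W_0$ with the same $\psi$ and with projector $\Pi_0$. We claim that $\W$ attains this value if and only if
\[
\W\Pi_0\equiv\W_0\Pi_0\pmod{2^k}.
\]
Necessity is clear. Conversely, the congruence gives $p(\W)\Pi_0\equiv p(\W_0)\Pi_0$ for every polynomial $p$. Taking $p=\sigma^{2^k}$ yields $P\Pi_0\equiv0$. The symmetric idempotents $\Pi$ and $\Pi_0$ then have nested images of the same size modulo $2^k$, so they coincide.

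The indicator of this congruence is an average of functions $\zeta\,\chi(\Lambda(\W)/2^k)$, with $|\zeta|=1$ and $\Lambda$ an integer linear form. Furthermore, $h(\W)P\equiv(h\sigma^{2^k})(\W)$, and $h\sigma^{2^k}$ is generic. The event $\mathcal E_1$ depends only on $\iota$, and $k\le3(j-1)\le3(k'-2)$. We may therefore apply Proposition~\ref{p:exp} at level $k'$ with $b=k$, for each choice of $C$, $h$, the value of $(\Pi,\W\Pi)$, and $\beta$. There are $2^{O(N)}$ choices, so their total expected contribution is $o(1)$. \qed

\subsection{Analytic Rank}

Let $\Theta$ be a multilinear form of order $d\ge2$ over a finite field $\mathbb K$, and let $\varpi$ be a nontrivial additive character. The \emph{bias} of $\Theta$ is the average of $\varpi(\Theta)$. It equals the probability that $\Theta$ vanishes identically in one argument when the others are chosen uniformly. The \emph{analytic rank} is $\ar(\Theta)=-\log_{|\mathbb K|}\bias(\Theta)$. The first two facts below are standard; see \citet{Lovett}.

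\begin{lemma}\label{l:ar}
\begin{enumerate}
\item[(a)] The average of $\varpi(\Theta)$ over a product of affine subspaces is at most, in modulus, the bias of the restriction of $\Theta$ to the underlying linear subspaces. In particular, restriction to subspaces does not decrease the bias.
\item[(b)] A diagonal form $\sum_{i\le n}\eta_i\,y_{1,i}\cdots y_{d,i}$ with all $\eta_i\neq0$ has analytic rank at least $c_dn$, where $c_d>0$ does not depend on $\mathbb K$.
\item[(c)] \textup{\citep[Theorem~4.2]{CY}} There is a constant $C_d$ such that $\ar(\Theta^{\mathbb K})\le C_d\ar(\Theta)$ for every form $\Theta$ of order $d$ over $\F$ and every finite extension $\mathbb K$ of $\F$. Here $\Theta^{\mathbb K}$ is obtained by extending scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the modulus of the average over the first argument equals the same average with the shift of that argument removed. Remove the shifts one at a time in this way. The second assertion follows by averaging over cosets. For (b), each term has bias $1-(1-1/|\mathbb K|)^{d-1}\le\min\{d/|\mathbb K|,\,1-2^{1-d}\}\le|\mathbb K|^{-c_d}$. Part (c) is quoted; see also \citet{MZ}.
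\end{proof}

\subsection{Proof of Proposition~\ref{p:exp}}

Put $n=k-2\ge1$ and $d=3n+1$. For a graph $\W$, write
\[
\Phi(\W)=\tr(C\,h(\W))/2^k+\Lambda(\W)/2^b .
\]

\subsubsection*{Step 1: the perturbations}

Give each index $a\in\{1,\dots,d\}$ two \emph{ends}, $a+$ and $a-$. Assign distinct medium factors $f_e$ of $\varphi$ to the $2d\le6m$ ends $e$. Let $\kappa_e=\deg f_e$ and $u=\sum_e\kappa_e=O(N^{3/4})$. Let $U_e$ be the matrix with columns $\iota(x^i\psi/f_e)$, $0\le i<\kappa_e$, and let $U\in\F^{N\times u}$ collect all these columns. Then $U^\top U=0$ and $\bar\W U_e=U_eT_e$, where $T_e$ is the companion matrix of $f_e$.

For matrices $X_a$ over $\F$ of size $\kappa_{a+}\times\kappa_{a-}$, put
\[
\Delta_a=U_{a+}X_aU_{a-}^\top+U_{a-}X_a^\top U_{a+}^\top .
\]
Lemma~\ref{l:kry}(d) applies to these matrices. With $t$ an indeterminate, set
\[
\Gamma_a=U_{a+}(t-T_{a+})^{-1}X_a(t-T_{a-}^\top)^{-1}U_{a-}^\top+\text{its transpose}.
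\]
Thus $\Gamma_a=(t-\bar\W)^{-1}\Delta_a(t-\bar\W)^{-1}$. We expand resolvents in powers of $1/t$, and $[t^{-1}]$ extracts the coefficient of $t^{-1}$.

An \emph{arrangement} is an ordered partition $(a_0,\{b_1,b_1'\},a_1,\dots,\{b_n,b_n'\},a_n)$ of $\{1,\dots,d\}$. Define
\begin{equation}\label{e:theta}
\Theta(U,X)=\sum[t^{-1}]\,\bar h(t)\tr\Big(\bar C\,\Gamma_{a_0}(\Delta_{b_1}\circ\Delta_{b_1'})\Gamma_{a_1}\cdots(\Delta_{b_n}\circ\Delta_{b_n'})\Gamma_{a_n}\Big),
\end{equation}
where the sum runs over arrangements up to reversal. This formula makes sense for arbitrary matrices $U_e$ of the given sizes. It is multilinear in the $3d$ arguments $U_e$ and $X_a$.

\subsubsection*{Step 2: the leading form}

Let $\W$ be any graph with the given $(\psi,\iota)$. For $\omega\in\{0,1\}^d$, let $\W_\omega$ be the $0/1$ lift of $\bar\W+\sum_a\omega_a\Delta_a$. We claim that
\begin{equation}\label{e:top}
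\sum_\omega(-1)^{d-|\omega|}\,\Phi(\W_\omega)\equiv\tfrac12\Theta(U,X)\pmod1 .
\end{equation}

View each $\Delta_a$ as a $0/1$ matrix, and let $S$ have entries $1-2\W_{ij}$. For nonempty $T\subseteq\{1,\dots,d\}$, let $\Delta_T$ be the entrywise product of the $\Delta_a$ with $a\in T$, and let $\omega_T=\prod_{a\in T}\omega_a$. Entrywise, $1-2\W_\omega=S\prod_a(1-2\omega_a\Delta_a)$. Hence
\[
\W_\omega=\W+\sum_{T\ne\emptyset}\omega_T\,(-2)^{|T|-1}S\circ\Delta_T .
\]
The alternating sum extracts the coefficient of $\omega_1\cdots\omega_d$ in the multilinear expansion. For $\Lambda(\W_\omega)$ this coefficient is divisible by $2^{d-1}$. Since $b\le d-1$, the linear form contributes nothing to \eqref{e:top}.

Let $Y_a$ be given by the formula for $\Delta_a$, applied to fixed integer lifts of $U$ and $X_a$. It is symmetric with even diagonal. Put $H_{\{a\}}=S\circ\Delta_a-Y_a$, and put $H_T=(-2)^{|T|-1}S\circ\Delta_T$ for $|T|\ge2$. Then
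\[
\W_\omega=\W+\sum_a\omega_aY_a+\sum_{T\ne\emptyset}\omega_TH_T .
\]
We call these matrices \emph{letters}. The letter $Y_a$ has support $\{a\}$ and weight $0$. The letter $H_T$ has support $T$ and weight $\max\{1,|T|-1\}$. A letter of weight $i$ is divisible by $2^i$.

Let $\G=(t-\W)^{-1}$. By the resolvent expansion, the alternating sum of $\tr(C\,h(\W_\omega))$ is the sum of
\begin{equation}\label{e:word}
[t^{-1}]\,h(t)\tr\big(C\,\G M_1\G M_2\cdots M_p\G\big)
\end{equation}
over all words $w=M_1\cdots M_p$ whose supports cover $\{1,\dots,d\}$. Only finitely many terms are nonzero.

Let $\mathrm v(w)$ be the total weight of $w$ plus the number of adjacent pairs of $Y$-letters. We have $U^\top\bar\G U=0$, so each such pair contributes its own factor $2$. Thus $\G M_1\G\cdots M_p\G$ is divisible by $2^{\mathrm v(w)}$.

Let $\|w\|$ be the sum of the sizes of the supports. Suppose that $w$ has $p_1$ letters $H$, of total weight $\mathrm v_1$, and $\mathrm v_2$ adjacent pairs of $Y$-letters. The letters $H$ have total size at most $\mathrm v_1+p_1$. There are at most $p_1+1+\mathrm v_2$ letters $Y$, and $p_1\le\mathrm v_1$. Hence
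\begin{equation}\label{e:slope}
\|w\|\le\mathrm v(w)+2p_1+1\le3\,\mathrm v(w)+1 .
\end{equation}
Equality throughout holds only for words $YHY\cdots HY$ in which every $H$ has a support of size two. So a covering word has $\mathrm v(w)\ge n$, with equality only for the words $Y_{a_0}H_{\{b_1,b_1'\}}Y_{a_1}\cdots Y_{a_n}$ given by arrangements. Call these words \emph{extremal}. They are not palindromes.

All the matrices involved are symmetric, so a word and its reversal give the same value in \eqref{e:word}. Modulo $2^{n+2}$, the extremal words therefore contribute $2^{n+1}\Theta(U,X)$, and the other non-palindromes contribute $0$.

It remains to show that each covering palindrome $w$ contributes $0$ modulo $2^{n+2}$. Let $w'$ be its first half, including the middle letter if there is one. Then $w'$ is also a covering word.
\begin{itemize}
\item Suppose that $w$ has even length. If $w'$ is extremal, the two middle letters are $Y$-letters, so $\mathrm v(w)=2n+1\ge n+2$. Otherwise $\mathrm v(w)\ge2n+2$.
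\item Suppose that $w$ has odd length, and write $w'=w''M$. The trace in \eqref{e:word} has the form $\sum_iC_{ii}\,y_i^\top My_i$, where each vector $y_i$ is divisible by $2^{\mathrm v(w'')}$. There are three cases.
\begin{itemize}
\item If $w'$ is extremal, then $\mathrm v(w'')=n$ and $M$ has even diagonal. So the trace is divisible by $2^{2n+1}$.
\item If $w'$ is not extremal and $\mathrm v(w'')\ge1$, then $\mathrm v(w)\ge\mathrm v(w')+\mathrm v(w'')\ge n+2$.
\item If $\mathrm v(w'')=0$, then $\|w''\|\le1$ by \eqref{e:slope}. So $M=H_T$ with $|T|\ge3n$. This letter has zero diagonal, so the trace is divisible by $2^{|T|}$, and $|T|\ge n+2$.
\end{itemize}
\end{itemize}
Since $k=n+2$, this proves \eqref{e:top}.

Now add $\sum_a\Delta_a$ to $\bar\W$, with independent uniform $X_a$. By Lemma~\ref{l:kry}(d), this does not change the conditional expectation of $\chi(\Phi(\W))$. Apply the Cauchy--Schwarz inequality once in each $X_a$. This is Weyl differencing, and it produces the alternating sum in \eqref{e:top} at a random base graph with the same $(\psi,\iota)$. We obtain
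\[
\big|\E[\chi(\Phi(\W))\mid\psi,\iota]\big|^{2^d}\le\E_X(-1)^{\Theta(U,X)} .
\]
By Jensen's inequality, it suffices to prove that
\begin{equation}\label{e:goal}
\E_U\E_X(-1)^{\Theta(U,X)}\le2^{-cN^{6/5}}
\end{equation}
for some $c>0$ depending only on $m$.

\subsubsection*{Step 3: isolating one arrangement}

Let $\mathcal I=\{U\in\F^{N\times u}:U^\top U=0\}$. By Lemma~\ref{l:kry}(c), $U$ is uniform on the subset $\mathcal I^*\subseteq\mathcal I$ where $\one$ and the columns of $U$ are independent. We have
\[
|\mathcal I^*|\ge\prod_{i=1}^u(2^{N-i}-2^i)\ge\tfrac12\,2^{Nu-u(u+1)/2},\qquad
|\mathcal I|=2^{Nu-u(u+1)/2}\sum_Q\big(\E_y(-1)^{Q(y)}\big)^N ,
\]
where $Q$ ranges over the quadratic forms on $\F^u$. A nonzero form with zero polar form has average $0$. At most $2^{(2\rho+1)u}$ forms have polar rank $2\rho$, and each has average at most $2^{-\rho}$ in modulus. So the sum over $Q$ is at most $2$, and $|\mathcal I|\le4|\mathcal I^*|$. The average $\E_X(-1)^\Theta$ is nonnegative. It is therefore enough to prove \eqref{e:goal} for $U$ uniform on $\mathcal I$.

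Fix one arrangement in \eqref{e:theta}, and draw it as a necklace with \emph{sites} $0,1,\dots,2n$, taken modulo $2n+1$. The bond $a_i$ joins sites $2i$ and $2i+1$. The bonds $b_i$ and $b_i'$ both join sites $2i-1$ and $2i$. Attach the end $a+$ of each bond to its first site, and the end $a-$ to its second. Let $\nu(e)$ be the site of the end $e$. Site $0$ carries two ends, and every other site carries three.

Let $\kappa=\lceil N^{2/3}\rceil$. Give each site $\kappa+3u$ blocks of eight coordinates, with all blocks disjoint, and identify each block with $\F^3$. Since $\diag\bar C$ is balanced, we can arrange that it equals the third coordinate function of $\F^3$ on each block of site $0$. Assign distinct coordinate functions to the ends at each site, using the first two at site $0$.

For a block $o$ of site $\nu(e)$, let $z_{e,o}\in\F^N$ be the coordinate function of $e$ on $o$, extended by zero. These vectors span an isotropic space, because the product of two coordinate functions has even weight. The product of all three has weight one.

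For $U\in\mathcal I$, put
\[
\mathcal Z_e(U)=\{z\in\spn_o(z_{e,o}):U^\top z=0\}.
\]
Adding vectors of $\mathcal Z_e(U)$ to the columns of $U_e$, for all $e$, keeps $U$ in $\mathcal I$ and leaves all these spaces unchanged. These moves partition $\mathcal I$ into products of affine subspaces. By Lemma~\ref{l:ar}(a), it suffices to bound, for each fixed $U$, the bias of $\Theta$ restricted to arguments whose $e$-th matrix has its columns in $\mathcal Z_e(U)$. We may also restrict further.

Treat the ends $e$ of a site in turn. Among the blocks of that site not yet reserved, reserve at most $u$ blocks $o$ for $e$, chosen so that their vectors $U^\top z_{e,o}$ span those of all the blocks that were still available. At least $\kappa$ blocks of the site are never reserved. Number $\kappa$ of them $1,\dots,\kappa$.

For $g\le\kappa$, we can correct $z_{e,g}$ on the blocks reserved for $e$ to obtain a vector $\hat z_{e,g}\in\mathcal Z_e(U)$. Different ends have different reserved blocks. So for the three ends $e,e',e''$ of a site,
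\begin{equation}\label{e:delta}
\sum_i\hat z_{e,g}(i)\,\hat z_{e',g'}(i)\,\hat z_{e'',g''}(i)=\begin{cases}1&\text{if }g=g'=g'',\\0&\text{otherwise.}\end{cases}
\end{equation}
Likewise, for the two ends of site $0$, the sum $\sum_i\bar C_{ii}\,\hat z_{e,g}(i)\,\hat z_{e',g'}(i)$ is $1$ if $g=g'$ and $0$ otherwise.

Restrict the $e$-th argument to $\widehat Z_eM_e$, where $\widehat Z_e$ has columns $\hat z_{e,g}$ and $M_e\in\F^{\kappa\times\kappa_e}$ is free. Call the resulting multilinear form $\Theta'(M,X)$.

Expand \eqref{e:theta}, choosing one of the two summands in each $\Gamma_a$ and each $\Delta_a$. Every term is a sum over $2n+1$ row indices. One index is shared by two ends, and each of the others by three ends. Vectors that belong to different sites have disjoint supports. So a term vanishes unless its groups of ends are exactly the sites. Following the necklace from site $0$, we see that this determines the arrangement up to reversal, and then the choice of summands. Exactly one term survives, and \eqref{e:delta} evaluates its sums over row indices.

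Let $\mathbb K$ be a splitting field of $\varphi$. Diagonalize each $T_e$ over $\mathbb K$, and absorb the changes of basis into $M_e$ and $X_a$. The form $\Theta'$ becomes
\begin{equation}\label{e:network}
\sum_{g_0,\dots,g_{2n}\le\kappa}\ \sum_{(\lambda_e)}\eta(\lambda)\prod_eM_e(g_{\nu(e)},\lambda_e)\prod_aX_a(\lambda_{a+},\lambda_{a-}),
\end{equation}
where $\lambda_e$ ranges over the roots of $f_e$ and
\[
\eta(\lambda)=[t^{-1}]\,\frac{\bar h(t)}{\prod_{i=0}^n(t-\lambda_{a_i+})(t-\lambda_{a_i-})}
=\bar h[\lambda_{a_0+},\lambda_{a_0-},\dots,\lambda_{a_n+},\lambda_{a_n-}].
\]
Since $h$ is generic and $2n+2\le2m$, every coefficient $\eta(\lambda)$ is nonzero.

\subsubsection*{Step 4: a large diagonal restriction}

The summation indices in \eqref{e:network} are the vertices of a graph, obtained by subdividing each bond of the necklace into three edges. The $3d$ matrix arguments are its edges. Let $K=6n+3$. Give site $\nu$ the height $3\nu$. Give the two ends of a bond that starts at $\nu$ the heights $3\nu+1$ and $3\nu+2$.

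One \emph{closing} edge joins the unique vertex of height $K-1$ to site $0$. Every other edge joins consecutive heights, and lies on an increasing path from site $0$ to the vertex of height $K-1$.

Let $B=\lfloor\kappa^{1/10}/K\rfloor$. Each index takes at least $\kappa$ values, and we identify some of them with the points of $\{1,\dots,KB\}^{10}$. By the pigeonhole principle, some Euclidean sphere centered at the origin contains a set $\mathcal Y\subseteq\{1,\dots,B\}^{10}$ of at least $B^8/10$ points. In the matrix of an edge with endpoints of heights $z$ and $z'$, keep only the entries indexed by
\[
(p+zy,\ p+z'y),\qquad p\in\{1,\dots,B\}^{10},\quad y\in\mathcal Y,
\]
and set all other entries to zero. Distinct pairs $(p,y)$ give distinct entries.

A surviving monomial assigns a point of $\mathcal Y$ to every edge. Let $y_0$ be the point of the closing edge. Along any increasing path from height $0$ to height $K-1$, the $K-1$ points of the edges sum to $(K-1)y_0$. By strict convexity of the ball, they all equal $y_0$. So the monomial labels each vertex of height $z$ by $p+zy_0$, for a single $p$.

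The restricted form is therefore diagonal. It has at least $B^{18}/10\ge c'N^{6/5}$ nonzero terms, where $c'>0$ depends only on $m$. By Lemma~\ref{l:ar}(a) and (b), the analytic rank of $\Theta'$ over $\mathbb K$ is at least a constant times $N^{6/5}$. By Lemma~\ref{l:ar}(c), the same holds over $\F$. This proves \eqref{e:goal}, and with it the proposition. \qed

\end{document}
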